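\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[Isaacs equations with discontinuous coefficients]
{On uniqueness for uniformly elliptic Isaacs equations
with discontinuous main coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for a uniformly elliptic Isaacs
equation in $\bR^d$ has exactly one $L_d$-viscosity solution if the
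gradients of the main coefficients are dominated by a function in $L_d$.
The other coefficients need only be bounded and measurable. More
generally, it suffices that the main part of a fully nonlinear operator
have small mean oscillation and be H\"older continuous in the $L_{2d}$
sense, with an exponent slightly below $1/2$. For general operators and
$d\ge3$ the space $L_d$ cannot be replaced with weak $L_d$: one point of
discontinuity can destroy uniqueness. The proofs are based on Krylov's
cut-off equations.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how much Sobolev regularity in $x$ guarantees
uniqueness for a uniformly elliptic equation that is neither convex nor
concave.

Let $d\ge2$ and let $\bS$ be the space of symmetric $d\times d$ matrices.
Given a function $H(q,X,x)$ of $q=(q_0,\dots,q_d)\in\bR^{d+1}$, $X\in\bS$,
and $x\in\bR^d$, we write
$$
H[u](x)=H(u(x),Du(x),D^2u(x),x).
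$$
The main example is the Isaacs operator
\begin{equation}\label{isaacs}
H[u]=\sup_{\alpha\in A}\inf_{\beta\in B}
\big[a^{\alpha\beta}_{ij}D_{ij}u+b^{\alpha\beta}_iD_iu
-c^{\alpha\beta}u+f^{\alpha\beta}\big].
\end{equation}
Here $A$ and $B$ are at most countable, repeated indices $i,j$ are summed,
the coefficients are uniformly bounded Borel functions of $x$,
$c^{\alpha\beta}\ge0$, and the matrices $a^{\alpha\beta}$ are uniformly
positive definite. In a bounded domain $G$ we consider the problem
\begin{equation}\label{dir}
H[w]=0\quad\text{in }G,\qquad w=g\quad\text{on }\partial G.
\end{equation}
Solutions are understood in the $L_d$-viscosity sense of Caffarelli,
Crandall, Kocan, and \'Swi\c{e}ch \cite{CCKS}. Thus a continuous function
$w$ is a \emph{subsolution} if
$$
\esslimsup_{x\to x_0}H(w(x),D\phi(x),D^2\phi(x),x)\ge0
$$
whenever $\phi\in W^2_{d,\mathrm{loc}}$ and $w-\phi$ has a local maximum at
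$x_0$. Supersolutions are defined symmetrically. A \emph{solution} of
\eqref{dir} is a function in $C(\bar G)$ that is both a subsolution and a
supersolution and equals $g$ on $\partial G$. For continuous $H$ this
agrees with the usual notion of viscosity solution \cite{CCKS}.

We first recall what is known about \eqref{dir}.

Existence needs no regularity in $x$. Jensen and \'Swi\c{e}ch \cite{JS}
(2005) showed that there are always a maximal and a minimal solution. For
Bellman equations, Criens, Park, and Park \cite{CPP} (2026) study
stochastic control representations of these extremal solutions.

Uniqueness does need some regularity. Nadirashvili \cite{Na} (1997) and
Safonov \cite{Sa99} (1999) showed that it fails for linear equations with
measurable coefficients if $d\ge3$. Miranda \cite{Mi} (1963) proved unique
solvability of linear equations with main coefficients in $W^1_d$.
Chiarenza, Frasca, and Longo \cite{CFL} (1993) extended this to VMO, and
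Dong, Krylov, and Li \cite{DKL} (2012) treated Bellman equations with VMO
coefficients. All three results produce solutions with two Sobolev
derivatives. For general Isaacs equations no such solvability theory is
available. In the linear case it is also known that an isolated
discontinuity of the coefficients does no harm, see Cerutti, Escauriaza,
and Fabes \cite{CEF} (1991).

Without convexity, uniqueness has been obtained by doubling the variables.
Ishii and Lions \cite{IL} (1990) did this for $a^{\alpha\beta}\in C^\gamma$
with $\gamma>1/2$. Trudinger \cite{Tr88,Tr89} (1988, 1989) allowed $\gamma$
slightly below $1/2$, and \cite{JS} added measurable lower-order terms.
Krylov \cite{Kr14} (2014) found a new proof of Trudinger's theorem, which
also gives an algebraic rate of approximation, and in \cite{Kr18} (2018)
he treated parabolic equations with measurable lower-order terms. In all
these papers the main coefficients are H\"older continuous. As far as we
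know, it has remained open whether Miranda's condition implies uniqueness
for Isaacs equations when $d\ge3$. Doubling evaluates the coefficients at
one pair of points, and a Sobolev norm says nothing about that pair.

As for regularity, interior $C^{1+\chi}$ estimates without convexity go
back to Caffarelli \cite{Ca} and Trudinger \cite{Tr88,Tr89}. Krylov
\cite{KrV} (2014) obtained them for parabolic Isaacs equations with VMO
coefficients.

We show that Miranda's condition does imply uniqueness. In fact, the
uniform H\"older condition of the above papers can be replaced with a
H\"older condition in $L_{2d}$, provided that the mean oscillation is small
(Theorem \ref{main}). This covers $W^1_d$ and $W^{1/2}_{2d}$, whose
elements may be discontinuous everywhere, as well as the H\"older case. We
also obtain a rate of approximation and a H\"older estimate for the
dependence of the solution on the operator. In the class of all uniformly
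elliptic operators the exponent $d$ is sharp. Theorem \ref{example}
provides an operator whose $x$-derivative is of order $1/|x|$ and for which
uniqueness fails. By \cite{CEF} this phenomenon is a nonlinear one.

The central idea is that of \cite{Kr14}. All solutions of \eqref{dir} lie
between the $C^{1,1}$ solutions $u_K$ and $v_K$ of two cut-off equations,
and the cut-off is inactive at points where these functions are touched by
paraboloids of opening much smaller than $K$. From \cite{Kr14} we also take
the device of subtracting a mollification before penalizing. Our addition
is to use all touching points at once. The cut-off solutions are regular
enough for the area formula, and it shows that these points cannot
concentrate on a small set. We can therefore integrate the error of the
doubling argument and remove it by Aleksandrov's estimate. The quadratic
gain that absorbs the Hessian is in the spirit of \cite{IL}. Changes of
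variables in sup-convolutions were used earlier for equations with
measurable data, see \cite{Je,JS}.

The results are stated in Section \ref{sec2}, where the short proofs are
also given. Section \ref{sec3} contains the main lemma. Theorems \ref{gap},
\ref{reg}, and \ref{example} are proved in Sections \ref{sec4}, \ref{sec5},
and \ref{sec6}, respectively. We have not tried to weaken the smoothness
assumptions on $G$ and $g$.

\section{Main results}\label{sec2}

Fix $\delta\in(0,1)$, $K_0\ge1$, and $r_0\in(0,1]$. Let $\bS_\delta$ be the
set of matrices in $\bS$ with eigenvalues in $[\delta,\delta^{-1}]$, and put
$|X|^2=\tr X^2$. A function $\Phi$ of $X$, and possibly of other variables,
is called \emph{$\delta$-elliptic} if
$$
\delta\tr Z\le\Phi(X+Z)-\Phi(X)\le\delta^{-1}\tr Z
\quad\text{for all }X,Z\in\bS,\ Z\ge0.
$$
The following is assumed throughout.

\begin{assumption}\label{A1}
(i) The function $H$ is Borel, $\delta$-elliptic, nonincreasing in $q_0$,
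and Lipschitz in each $q_i$ with constant $\delta^{-1}$. Moreover,
$|H(0,0,x)|\le K_0$.

(ii) The domain $G$ is bounded and of class $C^2$, and
$\|g\|_{C^{1,1}(\bR^d)}\le K_0$.
\end{assumption}

A dilation of $x$ reduces any Lipschitz constant in $q$ to $\delta^{-1}$,
so $\delta$ only restricts the ellipticity.

For a function $\vartheta(x,y)\ge0$ we use the notation
$$
\vartheta_r(x)=\frac1{|B_r|}\int_{B_r(x)}\vartheta(x,y)\,dy,\qquad
[\vartheta]_B=\frac1{|B|^2}\int_B\int_B\vartheta(x,y)\,dx\,dy.
$$
The next assumption involves constants $\theta,\chi\in(0,1)$, depending only
on $d$ and $\delta$, which come from Theorem \ref{reg}. We fix $\gamma$ with
\begin{equation}\label{gamma}
\gamma_0:=\frac{1-\chi}{2-\chi}<\gamma\le\frac12,
\quad\text{so that}\quad \eta:=2\gamma-1+\chi(1-\gamma)>0.
\end{equation}

\begin{assumption}\label{A2}
There is a $\delta$-elliptic Borel function $F(X,x)$ such that $F(0,x)=0$,
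$$
|H(q,X,x)-F(X,x)|\le K_0(1+|q|),
$$
and the oscillation
$$
\vartheta(x,y)=\sup_{X\ne0}\frac{|F(X,x)-F(X,y)|}{|X|}
$$
has the following properties:

(i) $[\vartheta]_B\le\theta$ for all balls $B\subset G$ of radius at most
$r_0$;

(ii) $\|\vartheta_r\|_{L_{2d}(G)}\le K_0r^\gamma$ for all $r\in(0,1]$.
\end{assumption}

Observe that $\vartheta\le N(d,\delta)$ and that $\vartheta$ satisfies the
triangle inequality. For \eqref{isaacs} one takes
$F=\sup_\alpha\inf_\beta a^{\alpha\beta}_{ij}X_{ij}$, and then
\begin{equation}\label{isosc}
\vartheta(x,y)\le\sup_{\alpha,\beta}|a^{\alpha\beta}(x)-a^{\alpha\beta}(y)|.
\end{equation}
Nothing is required of $b$, $c$, and $f$. Unless stated otherwise, $N$
denotes constants depending only on $d,\delta,K_0,r_0,\gamma$, and $G$.

We quote Theorems 1.1 and 1.3 of \cite{Kr12}, which need only Assumption
\ref{A1}.

\begin{theorem}[Krylov]\label{krylov}
There are $\hat\delta\in(0,\delta]$, $\alpha_0\in(0,1)$, and a function
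$P(q,X)$, all determined by $d$ and $\delta$, with the following
properties. The function $P$ is convex, positively homogeneous of degree
one, and satisfies Assumption \ref{A1}\,(i) with $\hat\delta$ in place of
$\delta$. For every $K\ge1$ the equations
\begin{equation}\label{cut}
\max(H[u],P[u]-K)=0,\qquad \min(H[v],-P[-v]+K)=0
\end{equation}
(a.e.\ in $G$) with boundary data $g$ have unique solutions
$u_K,v_K\in C^{0,1}(\bar G)\cap C^{1,1}_{\mathrm{loc}}(G)$. These belong to
$W^2_p(G)$ for all $p<\infty$, and
\begin{equation}\label{krest}
\|u_K,v_K\|_{C^{\alpha_0}(G)}\le N,\qquad
\|u_K,v_K\|_{W^2_{2d}(G)}\le NK.
\end{equation}
\end{theorem}

Put $H_K=\max(H,P-K)$. This function satisfies Assumption \ref{A1}\,(i) with
$\hat\delta$. The operator $-H(-q,-X,x)$ satisfies the same assumptions as
$H$, and $-v_K$ solves the first equation in \eqref{cut} for that operator.
So each statement about $u_K$ has a counterpart for $v_K$. We refer to this
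as \emph{symmetry}.

Call $L=a_{ij}D_{ij}+b_iD_i-c$ \emph{admissible} if its coefficients are
measurable, $a\in\bS_{\hat\delta}$, $|b_i|\le\hat\delta^{-1}$, and
$0\le c\le\hat\delta^{-1}$. As usual, $H[u]-H[v]=L(u-v)$ with an admissible
$L$, and the same is true for $H_K$. Aleksandrov's estimate
\cite[Theorem 9.1]{GT} says that for a bounded open set $D$, an admissible
$L$, and $u\in W^2_{d,\mathrm{loc}}(D)\cap C(\bar D)$,
\begin{equation}\label{abp}
\sup_Du\le\sup_{\partial D}u^++N\|(Lu)^-\|_{L_d(D)},
\end{equation}
where $N$ depends only on $d$, $\hat\delta$, and an upper bound for the
diameter of $D$.

The next two lemmas are essentially known (see \cite{CCKS,JS,Kr18}).

\begin{lemma}\label{closed}
Let $H^n$ and $H^\infty$ satisfy Assumption \ref{A1}\,(i) with $\hat\delta$,
and let $H^n(\cdot,\cdot,x)\to H^\infty(\cdot,\cdot,x)$ pointwise for almost
every $x$ in an open set $D$. Suppose that
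$w_n\in W^2_{d,\mathrm{loc}}(D)$, $H^n[w_n]\ge0$ a.e., and $w_n\to w$
locally uniformly. Then $w$ is a subsolution for $H^\infty$ in $D$. The
symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
Otherwise there are a ball $B\Subset D$ with center $x_0$ and a function
$\phi\in W^2_d(B)$ such that $w-\phi$ attains its maximum over $\bar B$ at
$x_0$ and $H^\infty(w,D\phi,D^2\phi,\cdot)$ is bounded above by a negative
constant a.e.\ in $B$. After adding a small multiple of $|x-x_0|^2$ to
$\phi$, this function is still nonpositive and
$$
\max_{\partial B}(w-\phi)<(w-\phi)(x_0).
$$
Set $h_n=H^n(w_n,D\phi,D^2\phi,\cdot)$. Then $h_n^+\to0$ in $L_d(B)$ by
dominated convergence, and $L_n(w_n-\phi)\ge-h_n^+$ for an admissible $L_n$
with $c=0$. By \eqref{abp},
$\max_{\bar B}(w_n-\phi)\le\max_{\partial B}(w_n-\phi)+o(1)$, which is a
contradiction.
\end{proof}

\begin{lemma}\label{extremal}
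As $K\to\infty$, the functions $u_K$ decrease and the functions $v_K$
increase, uniformly in $\bar G$, to solutions $\overline w$ and
$\underline w$ of \eqref{dir}. A subsolution $w\in C(\bar G)$ with $w\le g$
on $\partial G$ satisfies $w\le\overline w$. A supersolution
$w\in C(\bar G)$ with $w\ge g$ on $\partial G$ satisfies
$w\ge\underline w$.
\end{lemma}

\begin{proof}
The functions $H_K$ decrease to $H$. Hence $u_K$ decreases by \eqref{abp},
converges uniformly by \eqref{krest}, and the limit is a solution by Lemma
\ref{closed}.

Take a smooth $\psi\ge0$ such that $L\psi\le-1$ in $G$ for all admissible
$L$. For instance, $\psi=N_1-N_2e^{\lambda x_1}$ will do with suitable
constants. For $\sigma>0$ the function $\phi=u_K+\sigma\psi$ satisfies
$H[\phi]\le-\sigma$. If $w-\phi$ had a positive maximum, it would be
attained inside $G$, and near the maximum point we would have
$H(w,D\phi,D^2\phi,\cdot)\le H[\phi]\le-\sigma$. This is impossible for a
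subsolution. Thus $w\le u_K+\sigma\psi$, and we let $\sigma\downarrow0$ and
$K\to\infty$. The rest follows by symmetry.
\end{proof}

For $\rho>0$ put $G_\rho=\{x\in G:\dist(x,\partial G)>\rho\}$. The norm in
$C^{1+\chi}$ is $\sup|u|+\sup|Du|+[Du]_\chi$, where $[\,\cdot\,]_\chi$ is
the H\"older seminorm.

\begin{theorem}\label{reg}
There are $\theta,\chi\in(0,1)$, depending only on $d$ and $\delta$, such
that, if Assumption \ref{A2} holds (part (ii) is not needed), then for all
$K\ge1$ and $\rho\in(0,1]$
\begin{equation}\label{c1chi}
\|u_K,v_K\|_{C^{1+\chi}(G_\rho)}\le N\rho^{-1-\chi}.
\end{equation}
\end{theorem}

To state a rate of convergence we introduce
$$
\omega(x,y)=\sup_{q,X}\frac{|H(q,X,x)-H(q,X,y)|}{1+|q|+|X|}
$$
and the following optional condition, in which $\tau\in(0,1]$:
\begin{equation}\label{tau}
\|\omega_r\|_{L_d(G)}\le K_0r^\tau\quad\text{for all }r\in(0,1].
\end{equation}
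For \eqref{isaacs} with finite $A$ and $B$ it holds, for example, if all
the coefficients have locally bounded variation.

\begin{theorem}\label{gap}
Under Assumption \ref{A2} we have $u_K-v_K\to0$ uniformly in $G$ as
$K\to\infty$. If \eqref{tau} holds as well, then
$$
0\le u_K-v_K\le NK^{-\xi}\quad\text{for all }K\ge1,
$$
where $\xi>0$ depends only on $d,\delta,\gamma,\tau$, and $N$ may also
depend on $\tau$.
\end{theorem}

Here is our main result.

\begin{theorem}\label{main}
Let Assumption \ref{A2} be satisfied. Then:

(i) Problem \eqref{dir} has exactly one solution $w$. Moreover,
$w_1\le w\le w_2$ for any subsolution $w_1$ and supersolution $w_2$ in
$C(\bar G)$ with $w_1\le g\le w_2$ on $\partial G$.

(ii) We have $\|w\|_{C^{1+\chi}(G_\rho)}\le N\rho^{-1-\chi}$ for
$\rho\in(0,1]$.

(iii) Let $\tilde H$ be any function satisfying Assumption \ref{A1}\,(i),
let $\tilde w$ be any solution of \eqref{dir} for $\tilde H$, and set
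$$
\Delta=\Big\|\sup_{q,X}
\frac{|H(q,X,\cdot)-\tilde H(q,X,\cdot)|}{1+|q|+|X|}\Big\|_{L_{2d}(G)}.
$$
Then $|w-\tilde w|\le\sup_G(u_K-v_K)+NK\Delta$ for every $K\ge1$. In
particular, \eqref{tau} implies that
$|w-\tilde w|\le N\Delta^{\xi/(1+\xi)}$.
\end{theorem}

\begin{proof}
By Theorem \ref{gap} we have $\overline w=\underline w$. So (i) follows from
Lemma \ref{extremal}, and (ii) follows from \eqref{c1chi}.

To prove (iii), let $\tilde u_K,\tilde v_K$ solve \eqref{cut} for
$\tilde H$. By H\"older's inequality and \eqref{krest},
$\|\tilde H_K[u_K]\|_{L_d(G)}\le NK\Delta$. Hence
$|\tilde u_K-u_K|\le NK\Delta$ by \eqref{abp}, and similarly for $v_K$. It
remains to note that $v_K\le w\le u_K$ and
$\tilde v_K\le\tilde w\le\tilde u_K$. For the last assertion take
$K=\max(1,\Delta^{-1/(1+\xi)})$ and use that $\Delta\le N$.
\end{proof}

\begin{corollary}\label{cor}
Let $F$ and $\vartheta$ be as in Assumption \ref{A2}, with properties (i)
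and (ii) there replaced by one of the following conditions:

(a) $\vartheta(x,y)\le|x-y|(m(x)+m(y))$ for $x\ne y$, where
$m:\bR^d\to[0,\infty]$ belongs to $L_{d,\mathrm{loc}}$;

(b) $\vartheta(x,y)/|x-y|$ belongs to $L_{2d,\mathrm{loc}}(\bR^{2d})$;

(c) the inequality in (a) holds with $m\in L_{p,\mathrm{loc}}$, where
$p\ge1$ and $2d\gamma_0<p<d$, and Assumption \ref{A2}\,(i) is satisfied.

Then \eqref{dir} has exactly one solution. In particular, this is true for
the Isaacs operator \eqref{isaacs} if
$a^{\alpha\beta}\in W^1_{1,\mathrm{loc}}$ and
$|Da^{\alpha\beta}|\le m_0\in L_d(\bR^d)$ for all $\alpha,\beta$.
\end{corollary}

\begin{proof}
We check Assumption \ref{A2} for suitable $K_0$ and $r_0$. In cases (a) and
(c) we have $\|\vartheta_r\|_{L_p(G)}\le Nr$, with $p=d$ in case (a). Since
$\vartheta$ is bounded, $\|\vartheta_r\|_{L_{2d}(G)}\le Nr^{p/(2d)}$. In
case (a) we also have $[\vartheta]_B\le N(d)\|m\|_{L_d(B)}$, which is
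uniformly small for small balls.

In case (b) put $k(x,y)=\vartheta(x,y)/|x-y|$. H\"older's inequality gives
$[\vartheta]_B\le N(d)\|k\|_{L_{2d}(B\times B)}$ and
$\|\vartheta_r\|_{L_{2d}(G)}\le Nr^{1/2}$.

For the last assertion recall (see \cite{Ha}) that outside a null set
$$
|a^{\alpha\beta}(x)-a^{\alpha\beta}(y)|
\le N(d)|x-y|(m_0^*(x)+m_0^*(y)),
$$
where $m_0^*\in L_d$ is the Hardy--Littlewood maximal function of $m_0$. By
\eqref{isosc}, condition (a) holds if we put $m=N(d)m_0^*$ outside the union
of these countably many null sets and $m=\infty$ on it.
\end{proof}

\begin{remark}
Assumption \ref{A2} clearly holds if $\vartheta(x,y)\le N|x-y|^\gamma$. Its
part (i) is used only to get \eqref{c1chi}. Given \eqref{c1chi}, the
exponent required in \cite{Kr14} is $(4-3\chi)/(8-4\chi)$, which satisfies
\eqref{gamma}. We do not claim that $\gamma_0$ is optimal.
\end{remark}

Our last theorem shows that Assumption \ref{A2}\,(i) cannot be dropped, and
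that $L_d$ in Corollary \ref{cor}\,(a) cannot be replaced with weak $L_d$ or
with any $L_p$, $p<d$.

\begin{theorem}\label{example}
Let $d\ge3$ and let $G$ be the unit ball. There are $\delta,K_0,g$, and
$H=F(X,x)$ satisfying Assumption \ref{A1} such that $F(0,x)=0$,
\begin{equation}\label{exosc}
\vartheta(x,y)\le N\,\frac{|x-y|}{|x|}\quad\text{for }x\ne0,
\end{equation}
and problem \eqref{dir} has two different solutions.
\end{theorem}

Here $\vartheta_r(x)\le N\min(1,r/|x|)$, so Assumption \ref{A2}\,(ii) holds
with $\gamma=1/2$. The function $F$ in this example is not positively
homogeneous in $X$. It is an Isaacs operator whose terms $f^{\alpha\beta}$
are unbounded near the origin, and we make no claim of sharpness within the
narrower class \eqref{isaacs} with bounded $f^{\alpha\beta}$.

\section{An auxiliary result}\label{sec3}

Assumption \ref{A2} is in force in this section and the next. We call a
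continuous function \emph{semiconvex} if its distributional Hessian is
bounded below by a constant matrix. Such a function is locally Lipschitz
and, by Aleksandrov's theorem, has a second-order Taylor expansion at almost
every point. Its derivatives are understood in this sense. For $R\ge1$ put
$$
\omega^R(x,y)=\sup_{|q|\le R,\,|X|\le R}|H(q,X,x)-H(q,X,y)|.
$$

The following theorem turns a solution of the cut-off equation into an
approximate subsolution of the original equation, with an error that is
measured in $L_d$.

\begin{theorem}\label{aux}
There is a constant $N$ with the following property. Let $\rho,r\in(0,1]$,
$1\le M\le R$, and $\varepsilon:=r^{1-\gamma}$ satisfy
$4r\le\varepsilon\le\rho$, and let $K\ge NM/r$. Suppose that
$u\in C^{1,1}_{\mathrm{loc}}(G)$,
$$
\max(H[u],P[u]-K)\ge0\quad\text{a.e.\ in }G,\qquad
\|u\|_{C^{1+\chi}(G_\rho)}\le M.
$$
Then there is a semiconvex function $U$ on $G_{2\rho}$ such that
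$0\le U-u\le NMr^\eta$ and
\begin{equation}\label{auxest}
\|(H[U])^-\|_{L_d(G_{3\rho})}\le
N\big(Mr^\eta+\|\omega^R_{2r}\|_{L_d(G)}+M|E_R|^{1/d}\big),
\end{equation}
where $E_R=\{x\in G_{2\rho}:|D^2u(x)|>R\}$.
\end{theorem}

We begin with the construction of $U$. Let $\phi$ be the mollification of
$u$ at scale $\varepsilon$ with a fixed smooth radial kernel supported in
the unit ball, and put $\tilde u=u-\phi$. There is $N_0=N_0(d)\ge1$ such
that on $\bar G_{2\rho}$
\begin{equation}\label{moll}
\begin{gathered}
|\tilde u|\le N_0M\varepsilon^{1+\chi},\qquad
|D\tilde u|\le N_0M\varepsilon^\chi,\qquad |D\phi|\le N_0M,\\
|D^2\phi|\le N_0M\varepsilon^{\chi-1},\qquad
|D^3\phi|\le N_0M\varepsilon^{\chi-2}.
\end{gathered}
\end{equation}
Define
$$
\mu=\frac{N_0M\varepsilon^\chi}{r},\qquad
\tilde U(z)=\max_{x\in\bar G_{2\rho}}
\Big[\tilde u(x)-\frac\mu2|x-z|^2\Big],\qquad U=\phi+\tilde U.
$$
Note that
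\begin{equation}\label{mu}
M\le N_0M\varepsilon^{\chi-1}\le\mu\le N_0M/r.
\end{equation}
The function $\tilde U+\mu|z|^2/2$ is convex, so $U$ is semiconvex. Since
$\gamma\le1/2$, we also have
$0\le U-u\le2N_0M\varepsilon^{1+\chi}\le2N_0Mr^\eta$ in $G_{2\rho}$.

\begin{lemma}\label{touch}
If the constant in the condition $K\ge NM/r$ is large enough, then for
almost every $z\in G_{3\rho}$ the maximum defining $\tilde U(z)$ is attained
at a unique point $x=x(z)$, and the following holds.

(i) We have $x\in G_{2\rho}$, $|x-z|\le r$, $u$ is twice differentiable at
$x$, and $H[u](x)\ge0$.

(ii) With $Y=D^2\tilde u(x)$ we have
$$
D\tilde U(z)=D\tilde u(x),\qquad D^2\tilde U(z)\ge Y+\frac{Y^2}{N\mu}.
$$

(iii) The map $x(\cdot)$ is measurable, and for every Borel $h\ge0$
\begin{equation}\label{push}
\int_{G_{3\rho}}h(x(z))\,dz\le N\int_{G_{2\rho}}h(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
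Let $z\in G_{3\rho}$ and let $x$ be any maximum point. Comparing with the
value at $z$ we get
$$
\frac\mu2|x-z|^2\le\tilde u(x)-\tilde u(z)\le2\mu r\varepsilon,
$$
so $|x-z|\le\varepsilon\le\rho$. Hence $x\in G_{2\rho}$ and
$D\tilde u(x)=\mu(x-z)$. By \eqref{moll} this improves the bound to
$|x-z|\le r$. It also shows that
$$
z=T(x),\qquad T(x):=x-\mu^{-1}D\tilde u(x).
$$

Let $E_0$ be the null set of points of $G_{2\rho}$ where $Du$ is not
differentiable or the inequality assumed for $u$ fails. Since
$u\in C^{1,1}_{\mathrm{loc}}$, the map $T$ is locally Lipschitz, and
$T(E_0)$ is a null set. From now on we take $z\notin T(E_0)$, so that
$x\notin E_0$.

At the maximum point $Y\le\mu I$. By \eqref{moll} and \eqref{mu}, the matrix
$X:=D^2u(x)$ satisfies $X\le2\mu I$. Therefore
$$
P[u](x)\le N(\mu+M)\le NM/r<K
$$
if the constant in the condition on $K$ is large. Thus the cut-off is
inactive at $x$, and $H[u](x)\ge0$. This proves (i). It also follows that
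$$
0\le F(X,x)+2K_0M\le\delta^{-1}\tr X^+-\delta\tr X^-+2K_0\mu.
$$
Hence $|X|\le N\mu$, and
\begin{equation}\label{Ybound}
|Y|\le N_1\mu
\end{equation}
with a constant $N_1=N_1(d,\delta,K_0)$.

Now assume in addition that $\tilde U$ is twice differentiable at $z$. The
function
$$
(x',z')\mapsto\tilde u(x')-\frac\mu2|x'-z'|^2-\tilde U(z')
$$
is nonpositive and vanishes at $(x,z)$. Consequently
$D\tilde U(z)=\mu(x-z)=D\tilde u(x)$. In particular, $x$ is unique and
$x(z)=z+\mu^{-1}D\tilde U(z)$ is measurable. Moreover, for all
$e,e'\in\bR^d$,
$$
\langle D^2\tilde U(z)e,e\rangle\ge\langle Ye',e'\rangle-\mu|e'-e|^2.
$$
Take $e'=e+tYe$ with $t^{-1}=(N_1+1)\mu$. By \eqref{Ybound} the right-hand
side is at least
$$
\langle Ye,e\rangle+\big(2t-t^2(N_1+1)\mu\big)|Ye|^2
=\langle(Y+tY^2)e,e\rangle.
$$
This proves (ii).

Finally, let $\Gamma$ be the set of $x\in G_{2\rho}\setminus E_0$ where
$|D^2\tilde u|\le N_1\mu$. On $\Gamma$ we have
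$|\det DT|\le(1+N_1)^d$. For a Borel set $E\subset G_{2\rho}$, almost every
$z$ with $x(z)\in E$ lies in $T(E\cap\Gamma)$. By the area formula this set
has measure at most $(1+N_1)^d|E|$. This gives \eqref{push} for indicators,
and hence for all $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
Take $z$ and $x=x(z)$ as in Lemma \ref{touch}, and put $q=(u(x),Du(x))$ and
$X=D^2u(x)$. Then $|q|\le M\le R$, and
$$
U(z)-u(x)=\phi(z)-\phi(x)-\frac\mu2|x-z|^2,\qquad
DU(z)-Du(x)=D\phi(z)-D\phi(x),
$$
$$
D^2U(z)\ge X+D^2\phi(z)-D^2\phi(x)+\frac{Y^2}{N\mu}.
$$
The segment joining $x$ and $z$ lies in $G_{2\rho}$ and has length at most
$r$. So by \eqref{moll} and Assumption \ref{A1},
\begin{equation}\label{step1}
H[U](z)\ge H(q,X,z)+\frac{|Y|^2}{N\mu}-NM\varepsilon^{\chi-2}r.
\end{equation}

Next we use that $H(q,X,x)\ge0$. If $|X|\le R$, then
$H(q,X,z)\ge-\omega^R(x,z)$. If $|X|>R$, then Assumption \ref{A2} gives
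$H(q,X,z)\ge-\vartheta(x,z)|X|-4K_0M$. Furthermore,
$|X|\le|Y|+N_0M\varepsilon^{\chi-1}$. By Young's inequality the positive
term in \eqref{step1} absorbs $\vartheta(x,z)|Y|$ at the cost of
$N\mu\vartheta^2(x,z)$. We arrive at
\begin{equation}\label{step2}
\begin{split}
(H[U](z))^-\le{}&N\big(\mu\,\vartheta^2(x,z)
+M\varepsilon^{\chi-1}\vartheta(x,z)+M\varepsilon^{\chi-2}r\big)\\
&+\omega^R(x,z)+4K_0M\,I_{E_R}(x).
\end{split}
\end{equation}

It remains to integrate this inequality. Average the triangle inequality
$\vartheta(x,z)\le\vartheta(x,y)+\vartheta(z,y)$ over $y\in B_r(z)$. Since
$B_r(z)\subset B_{2r}(x)$, we obtain
$$
\vartheta(x,z)\le2^d\big(\vartheta_{2r}(x)+\vartheta_{2r}(z)\big).
$$
The same holds for $\omega^R$. Now \eqref{push} and Assumption
\ref{A2}\,(ii) yield
$$
\|\vartheta(x(\cdot),\cdot)\|_{L_{2d}(G_{3\rho})}\le Nr^\gamma,\qquad
\|\omega^R(x(\cdot),\cdot)\|_{L_d(G_{3\rho})}
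\le N\|\omega^R_{2r}\|_{L_d(G)},
$$
and $\|I_{E_R}(x(\cdot))\|_{L_d(G_{3\rho})}\le N|E_R|^{1/d}$. Hence the
first line on the right in \eqref{step2} has $L_d$-norm at most
$$
NM\big(\varepsilon^\chi r^{2\gamma-1}+\varepsilon^{\chi-1}r^\gamma
+\varepsilon^{\chi-2}r\big).
$$
Since $\varepsilon=r^{1-\gamma}$, each of the three terms in parentheses
equals $r^\eta$. This proves \eqref{auxest}.
\end{proof}

\section{Proof of Theorem \ref{gap}}\label{sec4}

Fix $\rho\in(0,1]$. By Theorem \ref{reg} we may take $M=N_2\rho^{-2}$ in
Theorem \ref{aux} for both $u_K$ and $-v_K$, where $N_2\ge1$ is independent
of $K$ and $\rho$.

First we estimate $|E_R|$. By Lin's theorem \cite{Li} (see also
\cite[Proposition 7.4]{CC}) there is $\kappa=\kappa(d,\hat\delta)>0$ with
the following property. If $u\in W^2_d(B_1)$, $a$ is a measurable
$\bS_{\hat\delta}$-valued function, $|u|\le1$, and $|a_{ij}D_{ij}u|\le1$,
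then
$$
|\{x\in B_{1/2}:|D^2u|>R\}|\le N(d,\hat\delta)R^{-\kappa}
\quad\text{for all }R>0.
$$
We have $Lu_K=-H_K[0]$ with an admissible $L$. Hence $|u_K|\le N$ and
$|a_{ij}D_{ij}u_K|\le N\rho^{-2}$ in $G_\rho$. Cover $G_{2\rho}$ by at most
$N\rho^{-d}$ balls of radius $\rho/2$ with centers in $G_{2\rho}$, and apply
the rescaled estimate in the doubled balls. We get
\begin{equation}\label{lin}
|E_R|\le N(\rho^2R)^{-\kappa}.
\end{equation}
The same bound holds for $v_K$.

Now let
\begin{equation}\label{range}
4r\le r^{1-\gamma}\le\rho,\qquad R\ge N_2\rho^{-2},\qquad
K\ge N\rho^{-2}r^{-1},
\end{equation}
with $N$ large enough for Theorem \ref{aux} to apply. That theorem,
symmetry, and \eqref{lin} provide functions $U$ and $V$ on $G_{2\rho}$ such
that $U$ and $-V$ are semiconvex,
$$
u_K\le U\le u_K+NJ,\qquad v_K-NJ\le V\le v_K,
$$
$$
\|(H[U])^-\|_{L_d(G_{3\rho})}+\|(H[V])^+\|_{L_d(G_{3\rho})}\le NJ,
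$$
where
$$
J=\rho^{-2}r^\eta+\|\omega^R_{2r}\|_{L_d(G)}
+\rho^{-2}(\rho^2R)^{-\kappa/d}.
$$
The function $W=U-V$ is semiconvex, and $H[U]-H[V]=LW$ a.e.\ with an
admissible $L$. Hence $\|(LW)^-\|_{L_d(G_{3\rho})}\le NJ$.

Estimate \eqref{abp} is valid for $W$ in $G_{3\rho}$. Indeed, let $W^\sigma$
be the mollifications of $W$. They converge to $W$ uniformly on
$\bar G_{3\rho}$. At each point where $W$ has a second-order Taylor
expansion, $LW^\sigma\to LW$. By semiconvexity, $LW^\sigma$ is bounded below
in $G_{3\rho}$ uniformly in small $\sigma$. So $(LW^\sigma)^-\to(LW)^-$ in
$L_d(G_{3\rho})$, and we may pass to the limit in \eqref{abp} written for
$W^\sigma$.

By \eqref{krest} we have $u_K-v_K\le N\rho^{\alpha_0}$ in
$G\setminus G_{3\rho}$. It follows that $W\le N(\rho^{\alpha_0}+J)$ on
$\partial G_{3\rho}$, and therefore in $G_{3\rho}$. Thus, under
\eqref{range},
\begin{equation}\label{final}
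0\le u_K-v_K\le N(\rho^{\alpha_0}+J)\quad\text{in }G.
\end{equation}
The left inequality holds by Lemma \ref{extremal}.

We claim that $\|\omega^R_{2r}\|_{L_d(G)}\to0$ as $r\downarrow0$ for fixed
$R$. Take a finite $\sigma$-net $(q^j,X^j)$ in the set
$\{|q|\le R,\ |X|\le R\}$. Then
$$
\omega^R(x,y)\le N\sigma+\sum_j|H(q^j,X^j,x)-H(q^j,X^j,y)|.
$$
The functions $H(q^j,X^j,\cdot)$ are bounded. So the claim follows from the
Lebesgue differentiation theorem and the arbitrariness of $\sigma$. Now in
\eqref{final} let $K\to\infty$, then $r\downarrow0$, then $R\to\infty$, and
finally $\rho\downarrow0$. This proves the first assertion of the theorem.

If \eqref{tau} holds, then $\|\omega^R_{2r}\|_{L_d(G)}\le NRr^\tau$. Choose
$$
R=\rho^{-k},\quad k=2+3d/\kappa,\qquad
r=\rho^n,\quad n=\max\big(2,\,3/\eta,\,(k+1)/\tau\big).
$$
For all small $\rho$ the first two conditions in \eqref{range} are
satisfied and $J\le N\rho$. Hence $u_K-v_K\le N\rho^{\alpha_0}$ whenever
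$K\ge N\rho^{-n-2}$. This gives the second assertion with
$\xi=\alpha_0/(n+2)$ for large $K$. For the remaining $K\ge1$ it follows
from \eqref{krest}. \qed

\section{Proof of Theorem \ref{reg}}\label{sec5}

We use Caffarelli's perturbation method \cite{Ca}. A parabolic result of the
same kind is in \cite{KrV}. We give the argument in order to have the
estimate in exactly the form needed here.

\begin{lemma}\label{caff}
There are $\theta,\chi\in(0,1)$ and $N$, depending only on $d$ and
$\hat\delta$, with the following property. Let $\Phi(X,x)$ be Borel and
$\hat\delta$-elliptic, with $\Phi(0,x)=0$. Suppose that its oscillation
$\vartheta^\Phi$, defined as in Assumption \ref{A2}, satisfies
$[\vartheta^\Phi]_B\le\theta$ for all balls $B$ contained in a ball $B_s$.
If $u\in W^2_d(B_s)\cap C^1(\bar B_s)$ and $|\Phi(D^2u,x)|\le f_0$ a.e.,
where $f_0$ is a constant, then
$$
s\sup_{B_{s/2}}|Du|+s^{1+\chi}[Du]_{\chi,B_{s/2}}
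\le N\big(\sup_{B_s}|u|+s^2f_0\big).
$$
\end{lemma}

\begin{proof}
By \cite[Corollary 5.7]{CC} there are $\bar\chi\in(0,1)$ and $\bar N$,
depending only on $d$ and $\hat\delta$, such that
$\|v\|_{C^{1+\bar\chi}(B_{1/2})}\le\bar N$ for every viscosity solution of
$\Phi_0(D^2v)=0$ in $B_1$ with $|v|\le1$, where $\Phi_0$ is
$\hat\delta$-elliptic and $\Phi_0(0)=0$. Put $\chi=\bar\chi/2$ and fix
$\lambda\in(0,1/2)$ with $\bar N\lambda^\chi\le1/2$.

We claim that for small enough $\theta$ the following is true. If $s=1$,
$|u|\le1$, and $f_0\le\theta$, then there is an affine function $\ell$ such
that
\begin{equation}\label{flat}
|\ell(0)|+|D\ell|\le\bar N,\qquad
|u-\ell|\le\lambda^{1+\chi}\quad\text{in }B_\lambda.
\end{equation}
If not, there are counterexamples $\Phi_n,u_n$ with $\theta=\theta_n\to0$.
Choose $y_n\in B_1$ such that the mean of $\vartheta^{\Phi_n}(\cdot,y_n)$
over $B_1$ is at most $\theta_n$. Along a subsequence,
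$\vartheta^{\Phi_n}(\cdot,y_n)\to0$ a.e., and $\Phi_n(\cdot,y_n)$ converges
locally uniformly to a $\hat\delta$-elliptic $\Phi_0$ with $\Phi_0(0)=0$.
Then $\Phi_n(\cdot,x)\to\Phi_0$ for almost every $x$. Also
$|a^n_{ij}D_{ij}u_n|\le\theta_n$ with some $a^n\in\bS_{\hat\delta}$. By the
Krylov--Safonov estimate \cite[Corollary 9.24]{GT} we may assume that
$u_n\to v$ locally uniformly in $B_1$. Lemma \ref{closed}, applied to
$\Phi_n\pm\theta_n$, shows that $\Phi_0(D^2v)=0$ in the viscosity sense. The
first-order Taylor polynomial $\ell$ of $v$ at the origin satisfies
$|v-\ell|\le\lambda^{1+\chi}/2$ in $B_\lambda$. So \eqref{flat} holds for
$u_n$ with large $n$, and this contradiction proves the claim.

For $\sigma,t>0$ and affine $\ell$, the substitution
$u\mapsto\sigma(u-\ell)(x_0+tx)$ replaces $f_0$ with $\sigma t^2f_0$ and
$\Phi$ with $\sigma t^2\Phi(X/(\sigma t^2),x_0+tx)$. The latter function is
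again $\hat\delta$-elliptic, and its oscillation is
$\vartheta^\Phi(x_0+tx,x_0+ty)$. Hence, in the situation of the claim, we
can iterate \eqref{flat} with $t=\lambda^k$ and
$\sigma=\lambda^{-k(1+\chi)}$. We get affine functions $\ell_k$, with
$\ell_0=0$, such that
$$
|u-\ell_k|\le\lambda^{k(1+\chi)}\quad\text{in }B_{\lambda^k},\qquad
|D\ell_{k+1}-D\ell_k|\le\bar N\lambda^{k\chi}.
$$
It follows that $|Du(0)|\le N$ and
$|u(x)-u(0)-\langle Du(0),x\rangle|\le N|x|^{1+\chi}$ in $B_1$. After
normalization, this applies in $B_{s/2}(x_0)$ for every $x_0\in B_{s/2}$.
These pointwise expansions imply the asserted estimate in the standard way.
\end{proof}

To prove Theorem \ref{reg}, put
$$
\Phi(X,x)=\max(F(X,x),P(0,X)-K).
$$
This function is $\hat\delta$-elliptic, $\Phi(0,x)=0$, and
$\vartheta^\Phi\le\vartheta$. Since $H_K[u_K]=0$ and $|u_K|\le N$, we have
$$
|\Phi(D^2u_K,x)|\le N(1+|Du_K|).
$$
Write $\rho(x)=\dist(x,\partial G)$ and $S=\sup_G\rho|Du_K|$. This quantity
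is finite by Theorem \ref{krylov}. Let $\sigma\in(0,1/2]$ satisfy
$\sigma\sup_G\rho\le r_0$. Apply Lemma \ref{caff} in the ball with center
$x_0\in G$ and radius $s=\sigma\rho(x_0)$. In that ball
$|Du_K|\le2S/\rho(x_0)$, so
\begin{equation}\label{absorb}
s|Du_K(x_0)|+s^{1+\chi}[Du_K]_{\chi,B_{s/2}(x_0)}\le N(1+\sigma^2S),
\end{equation}
with $N$ independent of $\sigma$ and $K$. Taking the supremum over $x_0$
gives $\sigma S\le N(1+\sigma^2S)$. We fix $\sigma$ so small that
$N\sigma\le1/2$ and conclude that $S\le N$.

Now \eqref{c1chi} for $u_K$ follows. For pairs of points of $G_\rho$ at a
distance less than $\sigma\rho/2$ we use \eqref{absorb}, and for the other
pairs we use the bound $|Du_K|\le N/\rho$. The estimate for $v_K$ follows by
symmetry. \qed

\section{Proof of Theorem \ref{example}}\label{sec6}

We use homogeneous functions of degree less than one, as Safonov did in
\cite{Sa87} to limit the H\"older exponent for linear equations. Since we
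only need a subsolution and a supersolution, explicit formulas are enough.

On the unit sphere define
$$
h(x)=\tfrac12+x_1-4|x''|^2,\qquad x''=(x_3,\dots,x_d).
$$
Put $\Theta(t)=t-512(t^-)^4$, and let
$Qx=(-x_1,x_3,x_2,x_4,\dots,x_d)$. Set
$$
u(x)=|x|^{3/4}\,\Theta\big(h(x/|x|)\big),\qquad u(0)=0,\qquad
v(x)=-u(Qx).
$$
These functions are continuous, homogeneous of degree $3/4$, and of class
$C^3$ outside the origin.

\begin{lemma}\label{saddle}
On the unit sphere we have $v-u\ge3/4$, and each of the matrices $-D^2u$,
$D^2v$, and $D^2(v-u)$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
Let $|x|=1$. We claim that $\min(h(x),h(Qx))\le-1/4$. This is obvious if
$|x_1|\ge3/4$. Otherwise it follows from
$$
h(x)+h(Qx)\le1-4(1-x_1^2)\le-3/4.
$$
The function $\Theta$ is increasing, $\Theta(-1/4)=-9/4$, and
$\Theta(h)\le3/2$. Hence $u(x)+u(Qx)\le-3/4$, that is, $v-u\ge3/4$. By
homogeneity the second radial derivative of $v-u$ equals
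$-\frac3{16}(v-u)<0$.

If $h(x)<0$, then $u(x)<0$ and the second radial derivative of $u$ is
positive. If $h(x)\ge0$, then $u$ has the same Hessian at $x$ as
$$
u_0(y)=\tfrac12|y|^{3/4}+y_1|y|^{-1/4}-4|y''|^2|y|^{-5/4}.
$$
Take a unit vector $e$ orthogonal to $x$ with $e''=0$. Then
$|x+te|^2=1+t^2$, and
$$
\frac{d^2}{dt^2}u_0(x+te)\Big|_{t=0}
=\frac38-\frac{x_1}4+5|x''|^2\ge\frac18.
$$
Thus $D^2u$ always has a positive eigenvalue. Since $Q$ is orthogonal,
$D^2v$ always has a negative one.
\end{proof}

Let $\cM(X)=\delta\tr X^+-\delta^{-1}\tr X^-$ be Pucci's minimal operator.
By Lemma \ref{saddle}, compactness of the sphere, and homogeneity, we can
choose $\delta$ so small that for all $x\ne0$
\begin{equation}\label{pucci}
\cM(-D^2u),\ \ \cM(D^2v),\ \ \cM(D^2v-D^2u)\ \le\ -|x|^{-5/4}.
\end{equation}
Define $F(X,0)=\cM(X)$ and
$$
F(X,x)=\max\big(\cM(X),\ \cM(X-D^2u(x))\big),\qquad x\ne0.
$$
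This function is $\delta$-elliptic, and by \eqref{pucci}
\begin{equation}\label{subsuper}
F(0,x)=0,\qquad F(D^2u(x),x)\ge0\ge F(D^2v(x),x)\qquad(x\ne0).
\end{equation}

Next we check \eqref{exosc}. Since $\vartheta$ is bounded, we may assume
that $|x-y|\le|x|/2$. Let $N_3$ be the Lipschitz constant of $\cM$, and
suppose first that $4N_3|X|\le|x|^{-5/4}$. For $x'=x$ and $x'=y$ we have
$|x'|^{-5/4}\ge\frac12|x|^{-5/4}$, so by \eqref{pucci}
$$
\cM(X-D^2u(x'))\le N_3|X|-\tfrac12|x|^{-5/4}\le-N_3|X|\le\cM(X).
$$
Hence $F(X,x)=F(X,y)=\cM(X)$. For all other $X$,
$$
|F(X,x)-F(X,y)|\le N_3|D^2u(x)-D^2u(y)|
\le N|x-y|\,|x|^{-9/4}\le N|X|\frac{|x-y|}{|x|}.
$$
This proves \eqref{exosc}.

By \eqref{subsuper} and Lemma \ref{closed}, applied to constant sequences,
$u$ is a subsolution and $v$ is a supersolution outside the origin. At the
origin there is nothing to test. Indeed, every
$\phi\in W^2_{d,\mathrm{loc}}$ is locally H\"older continuous with exponent
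$7/8$, whereas $u(t,0,\dots,0)=\frac32t^{3/4}$ for $t>0$. So $u-\phi$ cannot
have a local maximum at the origin. Similarly, $v-\phi$ cannot have a local
minimum there. Thus $u$ is a subsolution and $v$ is a supersolution in the
whole ball $G$.

Finally, take $g\in C^3(\bR^d)$ with compact support and $g=v$ on
$\partial G$. The subsolution $u+3/4$ does not exceed $g$ on $\partial G$.
By Lemma \ref{extremal}, the solutions $\overline w=\lim u_K$ and
$\underline w=\lim v_K$ of \eqref{dir} satisfy
$$
\overline w(0)\ge u(0)+\tfrac34=\tfrac34,\qquad
\underline w(0)\le v(0)=0.
$$
Hence they are different. \qed

\begin{thebibliography}{99}

\bibitem{Ca} L.A. Caffarelli, \emph{Interior a priori estimates for
solutions of fully non-linear equations}, Ann. of Math. 130 (1989),
189--213.

\bibitem{CC} L.A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic
equations}, Amer. Math. Soc., Providence, 1995.

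\bibitem{CCKS} L. Caffarelli, M.G. Crandall, M. Kocan, and A. \'Swi\c{e}ch,
\emph{On viscosity solutions of fully nonlinear equations with measurable
ingredients}, Comm. Pure Appl. Math. 49 (1996), 365--397.

\bibitem{CEF} M.C. Cerutti, L. Escauriaza, and E.B. Fabes, \emph{Uniqueness
for some diffusions with discontinuous coefficients}, Ann. Probab. 19
(1991), 525--537.

\bibitem{CFL} F. Chiarenza, M. Frasca, and P. Longo,
\emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence
elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc. 336
(1993), 841--853.

\bibitem{CPP} D. Criens, H. Park, and J. Park, \emph{Stochastic control
representations for extremal solutions of HJB Dirichlet problems with
measurable coefficients}, arXiv:2611.21092.

\bibitem{DKL} H. Dong, N.V. Krylov, and X. Li, \emph{On fully nonlinear
elliptic and parabolic equations with VMO coefficients in domains}, Algebra
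i Analiz 24 (2012), 53--94.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ha} P. Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric
space}, Potential Anal. 5 (1996), 403--415.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations},
J. Differential Equations 83 (1990), 26--78.

\bibitem{Je} R. Jensen, \emph{Uniformly elliptic PDEs with bounded,
measurable coefficients}, J. Fourier Anal. Appl. 2 (1995), 237--259.

\bibitem{JS} R. Jensen and A. \'Swi\c{e}ch, \emph{Uniqueness and existence
of maximal and minimal solutions of fully nonlinear elliptic PDE}, Commun.
Pure Appl. Anal. 4 (2005), 199--207.

\bibitem{Kr12} N.V. Krylov, \emph{On the existence of smooth solutions for
fully nonlinear elliptic equations with measurable ``coefficients'' without
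convexity assumptions}, Methods Appl. Anal. 19 (2012), 119--146;
arXiv:1203.1298.

\bibitem{KrV} N.V. Krylov, \emph{On $C^{1+\alpha}$ regularity of solutions
of Isaacs parabolic equations with VMO coefficients}, NoDEA Nonlinear
Differential Equations Appl. 21 (2014), 63--85.

\bibitem{Kr14} N.V. Krylov, \emph{To the theory of viscosity solutions for
uniformly elliptic Isaacs equations}, J. Funct. Anal. 267 (2014),
4321--4340; arXiv:1404.1629.

\bibitem{Kr18} N.V. Krylov, \emph{Uniqueness for $L_p$-viscosity solutions
for uniformly parabolic Isaacs equations with measurable lower order terms},
Commun. Pure Appl. Anal. 17 (2018), 2495--2516.

\bibitem{Li} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic
equations of nondivergent type}, Proc. Amer. Math. Soc. 96 (1986), 447--451.

\bibitem{Mi} C. Miranda, \emph{Sulle equazioni ellittiche del secondo ordine
di tipo non variazionale, a coefficienti discontinui}, Ann. Mat. Pura Appl.
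63 (1963), 353--386.

\bibitem{Na} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem
and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 537--550.

\bibitem{Sa87} M.V. Safonov, \emph{Unimprovability of estimates of H\"older
constants for solutions of linear elliptic equations with measurable
coefficients}, Math. USSR-Sb. 60 (1988), 269--281.

\bibitem{Sa99} M.V. Safonov, \emph{Nonuniqueness for second-order elliptic
equations with measurable coefficients}, SIAM J. Math. Anal. 30 (1999),
879--895.

\bibitem{Tr88} N.S. Trudinger, \emph{Comparison principles and pointwise
estimates for viscosity solutions of nonlinear elliptic equations}, Rev.
Mat. Iberoamericana 4 (1988), 453--468.

\bibitem{Tr89} N.S. Trudinger, \emph{On regularity and existence of
viscosity solutions of nonlinear second order, elliptic equations}, in:
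Partial differential equations and the calculus of variations, Vol. II,
Birkh\"auser, Boston, 1989, 939--957.

\end{thebibliography}

\end{document}
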